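\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\renewcommand{\O}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Def}{\on{Def}}
\newcommand{\Tight}{\on{Tight}}
\newcommand{\Conf}{\on{Conf}}
\newcommand{\Nil}{\on{Nil}}
\newcommand{\Ch}{\on{Ch}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\GL}{\on{GL}}
\newcommand{\gr}{\on{gr}}
\newcommand{\rhobar}{\overline{\rho}}

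\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\title{Murphy's Law for Unramified Galois Deformation Rings of Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed smooth projective curve of genus at least two over a finite field, we study the framed deformation rings of representations of its arithmetic fundamental group. We show that for all but finitely many $p$, every singularity of finite type over $\ZZ$ with residue characteristic $p$ occurs among these rings, and that for every $p$ different from the characteristic, every singularity of finite type over $\QQ$ occurs on their generic fibers. For an affine curve, in contrast, the deformation ring of a $p$-adic representation with virtually unipotent geometric monodromy is generically regular.
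\end{abstract}

\maketitle

\section{Introduction}

In the categorical form of the Langlands correspondence, automorphic objects are described by coherent sheaves on a moduli stack of Galois representations, and the singularities of this stack are recorded by Galois deformation rings. For a local field of residue characteristic different from $p$ these singularities are mild. The $p$-adic deformation rings have generically regular generic fiber \cite{gee11, bg19}, and the moduli space is in fact a reduced, flat local complete intersection \cite{dhkm}. For a global function field the corresponding stacks were constructed in \cite{agkrrv} and \cite{zhu}, and Gaitsgory, Lin, and Reeves \cite{glr} recently proved that in characteristic zero the ring of global functions, the excursion algebra, is a product of reduced normal rings. One would like to know how much of this good behavior is shared by the stack itself.

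We show that for everywhere unramified representations there is no bound at all on the singularities. Let $X$ be a smooth, projective, geometrically connected curve over $\FF_q$, let $\overline X$ be its base change to $\overline{\FF}_q$, and let $p$ be a prime not dividing $q$. We treat two kinds of coefficients together:
\begin{itemize}
\item the \emph{integral case}, where $k$ is a finite field of characteristic $p$ and $\O = W(k)$;
\item the \emph{rational case}, where $\O = k$ is a finite extension of $\QQ_p$.
\end{itemize}
For a continuous representation
\[
\rho \colon \pi_1(X) \to \GL_n(k),
\]
let $R^\square_\rho$ be the complete local noetherian $\O$-algebra classifying lifts of $\rho$. In the rational case, $R^\square_\rho$ is the completed local ring at $\rho$ of the generic fiber $R^\square_{\rhobar}[\frac1p]$, where $\rhobar$ is the reduction of a stable lattice \cite[\S 2.3]{kisin09}. For a scheme $Y$ of finite type over $\ZZ$ and $y \in Y(k)$, write $\widehat{\O}_{Y,y}$ for the completed local ring of $Y_{\O}$ at $y$.

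\begin{thm}\label{main}
Suppose $X$ has genus at least $2$. In the integral case, suppose $p$ lies outside a finite set of primes depending only on $X$. Let $Y$ be any scheme of finite type over $\ZZ$, and let $y \in Y(k)$. After replacing $k$ by a finite extension, there are integers $n, d$ and a continuous $\rho \colon \pi_1(X) \to \GL_n(k)$, unipotent on $\pi_1(\overline X)$, such that
\[
R^\square_\rho \simeq \widehat{\O}_{Y,y}[[z_1, \dots, z_d]].
\]
\end{thm}

In Vakil's terminology \cite{vakil}, the deformation spaces of the single group $\pi_1(X)$ satisfy Murphy's law. The excluded primes are explicit (Definition~\ref{defn:good}). Taking $Y = \Spec \ZZ/p^e$ gives an unramified mod $p$ representation which has an unramified lift to $W(k)/p^e$, but has none to any coefficient ring in which $p^e \neq 0$. Taking $Y = \Spec \ZZ[u]/(u^2)$ in the rational case shows that, for every $p \nmid q$, some generic fiber $R^\square_{\rhobar}[\frac1p]$ has an irreducible component that is nowhere reduced. The second phenomenon disappears, for representations of this kind, once a point is removed from the curve.

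\begin{thm}\label{affine}
Let $U$ be a smooth, affine, geometrically connected curve over $\FF_q$, let $k$ be a finite extension of $\QQ_p$, and let $\rho \colon \pi_1(U) \to \GL_n(k)$ be continuous and unipotent on an open subgroup of $\pi_1(\overline U)$. Then the regular locus of $\Spec R^\square_\rho$ is dense.
\end{thm}

Theorem~\ref{main} should be compared with the work of de Jong \cite{dejong}, whose conjecture was proved for odd $p$ by Gaitsgory \cite{gaitsgory}. For such $p$, if $\rhobar$ is absolutely irreducible on $\pi_1(\overline X)$ and $p \nmid n$, its deformation ring with fixed determinant is a finite flat complete intersection. In the opposite direction, Bleher and Chinburg \cite{bc07} found unramified deformation rings of real quadratic fields that are not complete intersections, and Iorga \cite{iorga} realized a large class of finite $\ZZ_p$-algebras as unramified deformation rings of number fields. Dorobisz \cite{dorobisz} and Eardley and Manoharmayum \cite{em16} realized all complete local noetherian rings with finite residue field as deformation rings of profinite groups, and Kapovich and Millson \cite{km98} proved a universality theorem for representation varieties of Artin groups. In these realization theorems the field or the group is built to suit the ring. In Theorem~\ref{main} the field is given in advance and only the representation varies.

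\begin{remark}
The representations we construct have non-scalar endomorphisms, so Theorem~\ref{main} is about framed (or versal) rings and not about universal deformation rings. We do not know whether it holds in genus one, or integrally at the excluded primes. Nor do we know whether the hypothesis on $\rho$ can be removed from Theorem~\ref{affine}; it is used to prove a semisimplicity statement for Frobenius.
\end{remark}

Both proofs begin by trading Galois representations for linear algebra. As in the work of Pridham \cite{pridham} and Litt \cite{litt}, the eigenvalues of Frobenius put a grading on the completed group algebra of the geometric fundamental group. A geometrically unipotent representation then becomes a graded module together with a nilpotent endomorphism $t$, coming from the unipotent part of Frobenius. For a projective curve, reflection functors convert the surface relation into the condition that certain maps between representations of a wild quiver be homomorphisms. We arrive at representations of a quiver, with as many arrows as we like, in the category of chains of $k[t]$-modules.

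The heart of the paper is Theorem~\ref{thm:chains}, which says that such objects have arbitrary deformation spaces. The idea is to label the arrows of the quiver with \emph{all} morphisms between a given collection of chains, so that the only surviving deformations are those along which every morphism lifts. Eleven auxiliary chains then force the Jordan type of $t$ to be scheme-theoretically constant. The remaining chains represent points and lines in the projective plane, and their morphisms impose the incidence relations. At that point Mn\"ev's universality theorem applies. The chains always have length six, which is why the excluded primes do not depend on $Y$. For an affine curve there is no surface relation and nothing holds the Jordan type of $t$ in place; this leads to Theorem~\ref{affine}.

\section{Chains of Quiver Representations and Deformation Theory}\label{sec:chains}

We call an $\O$-module \emph{finite} if it has finite length. All of our abelian categories consist of finite $\O$-modules with additional structure, and kernels and cokernels are computed on the underlying modules. An object is \emph{over $k$} if it is killed by the maximal ideal $\m_\O$. The letters $R, R'$ denote artin local $\O$-algebras with residue field $k$.

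A \emph{deformation} to $R$ of an object $M$ over $k$ is an object $M_R$ with an $\O$-algebra map $R \to \End(M_R)$ making it a free $R$-module, together with an isomorphism $M_R \otimes_R k \simeq M$. Let $\Def_M(R)$ be the set of isomorphism classes of deformations. Recall that a morphism of functors $F \to G$ is \emph{smooth} if $F(R') \to F(R) \times_{G(R)} G(R')$ is surjective for every surjection $R' \to R$.

\begin{defn}
A \emph{thick embedding} is an $\O$-linear, exact, fully faithful functor whose essential image is closed under extensions.
\end{defn}

\begin{lem}\label{lem:thick}
A thick embedding $F$ induces an isomorphism $\Def_M \simeq \Def_{FM}$ for every $M$ over $k$.
\end{lem}

\begin{proof}
If $R$ acts on an object $M_R$ and $N$ is a finitely generated $R$-module, a presentation of $N$ shows that $F(M_R \otimes_R N) = (FM_R) \otimes_R N$. Since $F$ is exact and faithful, $M_R$ is flat over $R$ if and only if $FM_R$ is. So $F$ induces a map $\Def_M(R) \to \Def_{FM}(R)$, which is injective by full faithfulness. A deformation of $FM$ is an iterated extension of copies of $FM$, so it has the form $FM_R$. By full faithfulness its $R$-action and the identification of its reduction come from $M_R$.
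\end{proof}

For a category $\Acal$, let $\Ch(\Acal)$ be the category of chains of morphisms
\[
D_1 \to D_2 \to D_3 \to D_4 \to D_5 \to D_6
\]
in $\Acal$, with no condition on the composites. Let $\Acal[t]$ be the category of objects of $\Acal$ equipped with a nilpotent endomorphism $t$. A thick embedding $\Acal \to \Bcal$ induces a thick embedding $\Acal[t] \to \Bcal[t]$.

For a finite quiver $Q$, let $\Nil(Q)$ be the category of representations of $Q$ in finite $\O$-modules on which all sufficiently long paths act by zero. Let $\Dcal$ be the category of chains $D_1 \to \dots \to D_6$ of finite $\O[t]$-modules on which $t$ is nilpotent. An object of $\Ch(\Nil(Q))[t]$ is the same thing as a nilpotent representation of $Q$ in $\Dcal$. We say $Q$ has \emph{type $(s,b)$} if it has $s$ vertices and at least $b$ arrows from $i$ to $j$ for all vertices $i$ and $j$, including $i = j$. Write $\widehat Y_y$ for the functor pro-represented by $\widehat{\O}_{Y,y}$.

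The linear algebra behind Theorem~\ref{main} is contained in the next statement.

\begin{thm}\label{thm:chains}
Let $Y$ be of finite type over $\ZZ$ and let $y \in Y(k)$. There are positive integers $s$ and $b$ such that the following holds after replacing $k$ by any sufficiently large finite extension. For every quiver $Q$ of type $(s,b)$, there is an object $T$ of $\Ch(\Nil(Q))[t]$ over $k$ and a smooth morphism $\Def_T \to \widehat Y_y$.
\end{thm}

We first dispose of the quiver.

\begin{defn}
Let $W = (W_1, \dots, W_s)$ be a tuple of objects of $\Dcal$ over $k$. A tuple of deformations $(W_{i,R})$ is \emph{tight} if, for all $i$ and $j$, every morphism $W_i \to W_j$ lifts to an $R$-linear morphism $W_{i,R} \to W_{j,R}$. The tight tuples form a subfunctor $\Tight_W \subset \prod_i \Def_{W_i}$.
\end{defn}

\begin{prop}\label{prop:tight}
Suppose the $W_i$ are pairwise non-isomorphic and have local endomorphism rings with residue field $k$. Let $Q$ have type $(s,b)$, where $b = \max_{i,j} \dim_k \Hom(W_i, W_j)$. Then there is an object $T$ of $\Ch(\Nil(Q))[t]$ over $k$ and a smooth morphism $\Def_T \to \Tight_W$.
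\end{prop}

\begin{proof}
Place $W_i$ at the vertex $i$. Assign morphisms to the arrows from $i$ to $j$ so that they span $\Hom(W_i,W_j)$ if $i \neq j$, and span the maximal ideal of $\End(W_i)$ if $i = j$. These morphisms lie in the radical of the finite-dimensional algebra $\End(\bigoplus W_i)$, so they define a nilpotent representation $T$. In a deformation of $T$ the chosen morphisms lift, as do the identity maps. Hence forgetting the arrows gives a morphism $\Def_T \to \Tight_W$.

For smoothness, let $R' \to R$ be surjective, let $(W_{i,R'})$ be tight, and put $W_{i,R} = W_{i,R'} \otimes_{R'} R$. It is enough to show that
\[
\Hom_{R'}(W_{i,R'}, W_{j,R'}) \to \Hom_R(W_{i,R}, W_{j,R})
\]
is surjective, since any lift of a nilpotent representation is nilpotent. The source is the kernel of a map $\delta \colon E \to E'$ of finite free $R'$-modules, and the target is $\ker(\delta \otimes R)$. By tightness, a basis of $\ker(\delta \otimes k)$ lifts to $\ker \delta$. The lifts span a direct summand $E_0$ of $E$. On a complement of $E_0$ the map $\delta$ is injective modulo $\m_{R'}$, hence split injective. Thus $\ker \delta = E_0$ and $\ker(\delta \otimes R) = E_0 \otimes R$.
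\end{proof}

It remains to find a tuple $W$ whose tight deformations have the prescribed singularity. This is the subject of \S\ref{sec:tight}.

\section{Tight Deformations and Incidence Schemes}\label{sec:tight}

Let $P \subset R^3$ be a direct summand of rank $1$ or $2$, that is, a point or a line in the projective plane over $R$. We attach to it an object $D(P)$ of $\Dcal$. Put
\[
Z_1 = R, \qquad Z_2 = Z_3 = Z_4 = Z_5 = R^3/P, \qquad V = \bigoplus_{i=1}^5 Z_i \otimes_R R[t]/(t^i).
\]
Identify $Z = \bigoplus Z_i$ with $\ker(t|V)$ by sending $z \in Z_i$ to $z \otimes t^{i-1}$. Write $Z_{\leq i}$ and $Z_{\geq i}$ for the partial sums, and observe that
\begin{equation}\label{eq:socle}
Z_{\geq i} = \ker(t|V) \cap t^{i-1}V.
\end{equation}
Let $e_1, e_2, e_3 \in R^3/P$ be the images of the standard basis, and set
\[
L = \{ (a,\, v,\, v + ae_1,\, v + ae_2,\, v + ae_3) : a \in R,\ v \in R^3/P \} \subset Z.
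\]
We define
\[
D(P) = (Z_{\leq 1} \to Z_{\leq 2} \to Z_{\leq 3} \to Z_{\leq 4} \to V \to V/L).
\]

\begin{lem}\label{lem:hom}
For two such summands $P$ and $P'$, there is an exact sequence, compatible with change of $R$,
\[
0 \to \Hom_{R[t]}(V/Z, V') \to \Hom_R(D(P), D(P')) \to \{ r \in R : rP \subset P' \} \to 0.
\]
\end{lem}

\begin{proof}
A morphism is an $R[t]$-linear map $f \colon V \to V'$ with $f(Z_{\leq i}) \subset Z'_{\leq i}$ for all $i$ and $f(L) \subset L'$. By \eqref{eq:socle} it also preserves the $Z_{\geq i}$, so $f|_Z$ is a direct sum of maps $f_i \colon Z_i \to Z_i'$. Let $f_1$ be multiplication by $r$. The condition $f(L) \subset L'$ says that $f_2 = f_3 = f_4 = f_5$ and $f_2(e_i) = re_i'$ for all $i$. Such an $f_2$ exists exactly when $rP \subset P'$, and it is then unique. Any such collection $(f_i)$ is induced by $\bigoplus f_i \otimes 1$. Finally, every $R[t]$-linear map killing $Z$ is a morphism.
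\end{proof}

We also need eleven \emph{auxiliary} objects, which make sense over every $R$. For $1 \leq i \leq 5$, let
\begin{align*}
A_0 &= (0 \to 0 \to 0 \to R[t]/(t) \to R[t]/(t) \to R[t]/(t)),\\
A_i &= (0 \to 0 \to 0 \to 0 \to R[t]/(t^i) \to R[t]/(t^i)),\\
A_i' &= (0 \to 0 \to 0 \to 0 \to R[t]/(t^i) \to R[t]/(t^{i-1})),
\end{align*}
where the maps between cyclic modules send $1$ to $1$.

Fix distinct subspaces $P_1, \dots, P_m \subset k^3$ of dimension $1$ or $2$. Let $\Conf(R)$ be the set of tuples of direct summands $P_{a,R} \subset R^3$ lifting the $P_a$, such that $P_{a,R} \subset P_{a',R}$ whenever $P_a \subset P_{a'}$. Let $W$ be the tuple consisting of the $D(P_a)$ and the auxiliary objects over $k$.

\begin{prop}\label{prop:conf}
The tuple $W$ satisfies the hypothesis of Proposition~\ref{prop:tight}, and there is a functorial bijection
\[
\Conf(R) \times \m_R \xrightarrow{\ \sim\ } \Tight_W(R).
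\]
It sends $((P_{a,R}), c)$ to the tuple of the $D(P_{a,R})$ and the auxiliary objects over $R$, with the operator $t$ replaced everywhere by $t + c$.
\end{prop}

\begin{proof}
The endomorphism ring of an auxiliary object has the form $k[t]/(t^i)$. By Lemma~\ref{lem:hom}, $\End(D(P_a))$ surjects onto $k$, and the kernel consists of maps killing $Z$. Such a map sends $\ker t^i$ into $\ker t^{i-1}$, so it is nilpotent. The same lemma shows that the $D(P_a)$ are pairwise non-isomorphic, and all other pairs are distinguished by the dimensions of their terms. This proves the first assertion. We prove the second in three steps.

\textbf{Step 1}: \emph{The map is well defined and injective.} Replacing $t$ by $t+c$ does not change the morphisms, so to check tightness we may take $c = 0$. We use repeatedly that a $k[t]$-linear map between sums of modules $k[t]/(t^i)$ lifts to a map between the corresponding sums of modules $R[t]/(t^i)$. Together with Lemma~\ref{lem:hom}, this shows:
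\begin{equation}\label{eq:incidence}
\text{all morphisms $D(P_a) \to D(P_{a'})$ lift} \iff P_a \not\subset P_{a'} \text{ or } P_{a,R} \subset P_{a',R}.
\end{equation}

A morphism from $D(P)$ to $A_i$, for $i \geq 1$, is an $R[t]$-linear map $V \to R[t]/(t^i)$ killing $Z_{\leq 4} + L = Z$. A morphism to $A_i'$ is such a map killing $Z_{\leq 4}$; the condition on $L$ is automatic because $tL = 0$. A morphism to $A_0$ is a map $V \to R[t]/(t)$ killing $Z_{\leq 3}$ and $L$, or equivalently killing $Z$, because $Z_{\geq 2} \subset tV$. None of these descriptions involves $L$, so all such morphisms lift.

For morphisms from an auxiliary object to any chain $D$ over $R$, we have
\begin{equation}\label{eq:homs}
\begin{gathered}
\Hom_R(A_0, D) = \ker(t|D_4), \qquad \Hom_R(A_i, D) = \ker(t^i|D_5),\\
\Hom_R(A_i', D) = \{ v \in \ker(t^i|D_5) : t^{i-1}v \text{ maps to $0$ in } D_6 \}.
\end{gathered}
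\end{equation}
If $D$ is auxiliary, each of these modules has a basis of powers of $t$ that does not depend on $R$. If $D = D(P)$, the first two are $Z_{\leq 4}$ and $\ker(t^i|V)$, and by \eqref{eq:socle} the third is an extension of $L \cap Z_{\geq i}$ by $\ker(t^{i-1}|V)$. The module $L \cap Z_{\geq i}$ is $L$ for $i = 1$, is $\{(0,v,v,v,v)\}$ for $i = 2$, and is zero for $i \geq 3$. In every case the module over $R$ surjects onto its counterpart over $k$. So the tuple is tight.

The element $c$ is recovered from the deformation of $A_0$. By Lemma~\ref{lem:hom}, $P_{a,R}$ is recovered from the isomorphism class of $D(P_{a,R})$. This gives injectivity.

\textbf{Step 2}: \emph{The auxiliary objects in a tight tuple.} Consider any tight tuple over $R$. For $i \geq 1$, Nakayama's lemma shows that the fifth term of the deformation of $A_i$ is $R[t]/(f_i)$ for a monic $f_i$ of degree $i$, and that it maps isomorphically to the sixth term. The natural morphisms $A_i \to A_i'$ and, for $i \geq 2$, $A_i' \to A_{i-1}$ lift. The lifts are isomorphisms on the fifth and sixth terms respectively. So the deformation of $A_i'$ ends with a surjection $R[t]/(f_i) \to R[t]/(f_{i-1})$, where $f_0 = 1$.

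The morphism $A_1' \to A_i'$ sending $1$ to $t^{i-1}$ also lifts. On fifth terms the lift is an $R$-split injection of $R[t]/(f_1)$ into the kernel of this surjection. That kernel has rank one, so we obtain an exact sequence
\[
0 \to R[t]/(f_1) \to R[t]/(f_i) \to R[t]/(f_{i-1}) \to 0.
\]
Comparing characteristic polynomials gives $f_i = f_1 f_{i-1}$. Hence $f_i = (t-c)^i$ for some $c \in \m_R$. Lifting the inclusion $A_1 \to A_0$ shows that $t = c$ on the deformation of $A_0$ as well. We replace $t$ by $t - c$ throughout the tuple. The deformations of the auxiliary objects are now the standard ones over $R$.

\textbf{Step 3}: \emph{The remaining objects.} Let $D$ be the deformation of $D(P_a)$ in this tuple. We apply tightness to the modules \eqref{eq:homs}. Using $A_i$, we may lift the generators of the summands $k[t]/(t^i)$ of the fifth term to elements of $D_5$ killed by $t^i$. By Nakayama's lemma and a comparison of ranks, this gives an isomorphism
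\[
D_5 \simeq \bigoplus_{i=1}^5 \widetilde Z_i \otimes_R R[t]/(t^i)
\]
lifting the given one over $k$, where $\widetilde Z_i$ is a free $R$-module lifting $Z_i$ and $\widetilde Z_1 = R$. Identify $\widetilde Z = \bigoplus \widetilde Z_i$ with $\ker(t|D_5)$ as before. The first four maps of $D$ are $R$-split injections, and the last is a surjection whose kernel $\widetilde L$ is a direct summand lifting $L$. Using $A_0$ and $A_1'$, we see that $D_4$ and $\widetilde L$ are generated by elements killed by $t$. So both lie in $\widetilde Z$.

For $i \leq 4$ we have $\widetilde Z = D_i \oplus \widetilde Z_{\geq i+1}$. Thus $D_i \cap \widetilde Z_{\geq i}$ is the graph of a map $u_i \colon \widetilde Z_i \to \widetilde Z_{\geq i+1}$ vanishing modulo $\m_R$, and the automorphism $1 + \sum u_i$ of $\widetilde Z$ carries $\widetilde Z_{\leq i}$ to $D_i$. For $j \geq i$, a linear map $u \colon \widetilde Z_i \to \widetilde Z_j$ is induced by the $R[t]$-linear map $z \otimes f \mapsto u(z) \otimes t^{j-i}f$. Hence $1 + \sum u_i$ extends to an automorphism of $D_5$ that is the identity modulo $\m_R$, and we may assume $D_i = \widetilde Z_{\leq i}$ for $i \leq 4$.

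Finally, $\widetilde L$ projects isomorphically to $\widetilde Z_1 \oplus \widetilde Z_2$. It therefore has the form
\[
\widetilde L = \{ (r,\, v,\, \beta_1(v + r\tilde e_1),\, \beta_2(v + r\tilde e_2),\, \beta_3(v + r\tilde e_3)) : r \in R,\ v \in \widetilde Z_2 \},
\]
where $\beta_i \colon \widetilde Z_2 \to \widetilde Z_{2+i}$ are isomorphisms lifting the identity and $\tilde e_i \in \widetilde Z_2$ lifts $e_i$. The $\tilde e_i$ define a surjection $R^3 \to \widetilde Z_2$; let $P_{a,R}$ be its kernel. Identifying $\widetilde Z_{2+i}$ with $\widetilde Z_2$ by $\beta_i$, we obtain an isomorphism of deformations $D \simeq D(P_{a,R})$. By \eqref{eq:incidence}, the tuple $(P_{a,R})$ lies in $\Conf(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
An \emph{incidence scheme} is a scheme over $\ZZ$ parametrizing finitely many distinct labeled points and distinct labeled lines in $\mathbf P^2$, where the first four points form the standard projective frame, and for each point and each line it is prescribed whether or not they are incident. We use the scheme-theoretic form of the Mn\"ev--Sturmfels theorem, due to Lafforgue and to Lee and Vakil \cite[\S 1 and \S 2.1]{lv13}: for any point of a scheme $Y$ of finite type over $\ZZ$, there is an incidence scheme $\Ical$ and a smooth morphism $\Ical \to Y$ whose image contains that point.

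After a finite extension of $k$, the point $y$ lifts to some $x \in \Ical(k)$, which is a configuration $P_1, \dots, P_m$ as above. In any element of $\Conf(R)$, a unique element of $\ker(\on{PGL}_3(R) \to \on{PGL}_3(k))$ moves the first four points to the standard frame. So $\Conf \simeq \widehat{\on{PGL}}_3 \times \widehat{\Ical}_x$. Propositions~\ref{prop:tight} and \ref{prop:conf} now give smooth morphisms
\[
\Def_T \to \Tight_W \to \Conf \to \widehat{\Ical}_x \to \widehat Y_y.
\]
The numbers $s = m + 11$ and $b$ do not change when $k$ is enlarged.
\end{proof}

\section{Graded Modules and Reflection Functors}\label{sec:graded}

Let $X$ have genus $g \geq 2$, and let $\alpha_1, \dots, \alpha_{2g}$ be the eigenvalues of Frobenius on the Tate module of its Jacobian. They are algebraic integers of complex absolute value $q^{1/2}$, and are permuted by $\alpha \mapsto q/\alpha$. Define finite sets of algebraic numbers
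\[
S_0 = \{\alpha_i/\alpha_j\}, \qquad S_1 = \{\alpha_i\}, \qquad S_{n+2} = qS_n, \qquad S = S_0 \cup \dots \cup S_{11}.
\]
The elements of $S_n$ have absolute value $q^{n/2}$, so the union is disjoint.

Let $H$ be a free $\O$-module, graded by $\overline{\QQ}{}^\times$, with two homogeneous bases $(x_i)$ and $(x_i^*)$ of degrees $\alpha_i$ and $q/\alpha_i$ respectively. Put $\omega = \sum x_i^* x_i$ in the tensor algebra $T(H)$. Let $\Mcal$ be the category of finite graded $T(H)/(\omega)$-modules $V = \bigoplus V_\lambda$ with $V_\lambda = 0$ for $\lambda \notin S$. The relation $\omega = 0$ says that for each $\lambda$ the composite
\begin{equation}\label{eq:mesh}
V_\lambda \xrightarrow{(x_i)} \bigoplus_i V_{\alpha_i\lambda} \xrightarrow{(x_i^*)} V_{q\lambda}
\end{equation}
is zero.

\begin{prop}\label{prop:graded}
Let $s, b \geq 1$. After a finite extension of $k$, there is a quiver $Q$ of type $(s,b)$ and a thick embedding $\Ch(\Nil(Q)) \to \Mcal$.
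\end{prop}

The ingredients are classical over a field: Ringel's process of simplification \cite{ringel76}, the reflection functors of \cite{bgp}, and the description of modules over a preprojective algebra by Coxeter functors \cite{ringel98}. We give the arguments because we need them over $\O$.

For $0 \leq n \leq 10$, let $\Acal_n \subset \Mcal$ consist of the modules concentrated in degrees $S_n \cup S_{n+1}$. The relation is vacuous for these. Thus $\Acal_0$ is the category of finite representations of the quiver $\Delta$ with vertex set $S_0 \cup S_1$ and an arrow $\lambda \to \alpha_i\lambda$ for each $\lambda \in S_0$ and each $i$ with $\alpha_i\lambda \in S_1$.

\begin{lem}\label{lem:bricks}
After a finite extension of $k$, there is a quiver $Q$ of type $(s,b)$ and a thick embedding $F \colon \Nil(Q) \to \Acal_0$.
\end{lem}

\begin{proof}
The quiver $\Delta$ is connected and has no oriented cycles. Its vertices $1$ and $\alpha_1$ both have valence $2g \geq 4$, so it is neither Dynkin nor Euclidean. Such a quiver is strictly wild: for every finite-dimensional $\overline k$-algebra $B$, there is a fully faithful exact $\overline k$-linear functor from finite-dimensional $B$-modules to representations of $\Delta$ over $\overline k$ \cite[Chapter XVIII]{ss07}. Take $B$ to be the path algebra of a quiver of type $(s,b)$ modulo all paths of length two. The images $B_1, \dots, B_s$ of the simple modules are defined over a finite extension of $k$, which we again call $k$. As representations over $k$ they satisfy
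\[
\End(B_i) = k, \qquad \Hom(B_i,B_j) = 0 \ \ (i \neq j), \qquad \dim_k \Ext^1(B_i,B_j) \geq b.
\]
Let $Q$ have $\dim_k \Ext^1(B_i,B_j)$ arrows from $i$ to $j$.

For representations $M$ and $N$ of any quiver over $\O$, consider the complex in degrees $0$ and $1$
\[
K(M,N) \colon \quad \bigoplus_v \Hom_\O(M_v,N_v) \to \bigoplus_{a \colon v \to w} \Hom_\O(M_v,N_w), \qquad f \mapsto (N_a f_v - f_w M_a).
\]
Its $H^0$ is $\Hom(M,N)$, and its $H^1$ classifies the extensions of $M$ by $N$ that split over $\O$. Choose $\O$-free lifts $\widetilde B_i$ of the $B_i$. Every element of $\Hom(B_i,B_j)$ lifts, so $K(\widetilde B_i,\widetilde B_j)$ is the direct sum of three complexes: $\O \cdot \on{id}$ in degree $0$ (present only if $i = j$), an isomorphism between free modules, and a free module in degree $1$ of rank $\dim_k\Ext^1(B_i,B_j)$. Choose a basis $(\xi_a)$ of the last, indexed by the arrows $a \colon i \to j$ of $Q$. For $M$ in $\Nil(Q)$, let
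\[
FM = \bigoplus_i \widetilde B_i \otimes_\O M_i,
\]
where an arrow $e$ of $\Delta$ acts by $\sum_i (\widetilde B_i)_e \otimes 1 + \sum_a (\xi_a)_e \otimes M_a$. This is an exact $\O$-linear functor.

The formulas $(f_i) \mapsto \sum \on{id} \otimes f_i$ and $(h_a) \mapsto \sum \xi_a \otimes h_a$ define a map of complexes
\begin{equation}\label{eq:qis}
K(M,N) \to K(FM,FN),
\end{equation}
which computes the effect of $F$ on morphisms and on $\O$-split extensions. Filter $\bigoplus_{i,j} \Hom_\O(M_i,N_j)$ by letting the $r$th step be spanned by the composites $N_\gamma h M_{\gamma'}$, where $\gamma$ and $\gamma'$ are paths of total length at least $r$. This filtration is finite because $M$ and $N$ are nilpotent, and it induces filtrations on both complexes. On the associated graded, the source of \eqref{eq:qis} has zero differential and the target is $\bigoplus_{i,j} K(\widetilde B_i,\widetilde B_j) \otimes \gr \Hom_\O(M_i,N_j)$. By the decomposition above, \eqref{eq:qis} is a quasi-isomorphism. So $F$ is fully faithful, and its essential image is closed under $\O$-split extensions.

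This finishes the rational case. In the integral case, let $E$ be any extension of $FM$ by $FN$, and suppose $p^r E = 0$. Choose a surjection $M' \to M$ in $\Nil(Q)$ with $M'$ free over $\O/p^r$, for instance a free module over a truncated path algebra over $\O/p^r$. Let $M''$ be its kernel. The pullback of $E$ to $FM'$ is killed by $p^r$, so it splits over $\O$ and has the form $FE'$. Then $E = FE'/FM''$, which lies in the essential image since $F$ is full and exact.
\end{proof}

For $0 \leq n \leq 9$, define $\sigma \colon \Acal_n \to \Acal_{n+1}$ as follows. Put $(\sigma V)_\mu = V_\mu$ for $\mu \in S_{n+1}$, and
\[
(\sigma V)_{q\lambda} = \on{coker}\Big( V_\lambda \xrightarrow{(x_i)} \bigoplus_i V_{\alpha_i\lambda} \Big) \qquad (\lambda \in S_n).
\]
Let $x_i^* \colon V_{\alpha_i\lambda} \to (\sigma V)_{q\lambda}$ be induced by the inclusion of the $i$th summand.

\begin{lem}\label{lem:reflect}
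Suppose $Q$ has a loop at every vertex. If $G \colon \Nil(Q) \to \Acal_n$ is a thick embedding, then so is $\sigma G$.
\end{lem}

\begin{proof}
Let $\Acal_n^{+} \subset \Acal_n$ consist of the objects for which the first map in \eqref{eq:mesh} is injective for all $\lambda \in S_n$. Let $\Acal_{n+1}^{-} \subset \Acal_{n+1}$ consist of those for which the second map is surjective for all $\lambda \in S_n$. Both are closed under extensions. The functor $\sigma$ is an equivalence $\Acal_n^{+} \to \Acal_{n+1}^{-}$, whose inverse is obtained by taking kernels. By the snake lemma, both functors preserve short exact sequences in these subcategories. It therefore suffices to show that $G$ takes values in $\Acal_n^{+}$, and we need only check this on simple objects.

The simple objects of $\Nil(Q)$ are the copies of $k$ supported at one vertex. The image $V$ of such an object is indecomposable and over $k$. Because of the loop, it has a non-split self-extension over $k$. For $\lambda \in S_n$, the kernel of $V_\lambda \to \bigoplus V_{\alpha_i\lambda}$ is a direct summand of $V$. If it were non-zero, $V$ would be concentrated in degree $\lambda$, and all of its self-extensions over $k$ would split.
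\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graded}]
For $V$ in $\Mcal$ and $0 \leq j \leq 5$, let $V^j \in \Acal_{2j}$ be its part in degrees $S_{2j} \cup S_{2j+1}$. To recover $V$ from the $V^j$, we must give the action of $H$ from degrees $S_{2j+1}$ to degrees $S_{2j+2}$ for $j \leq 4$. Such an action satisfying \eqref{eq:mesh} for $\lambda \in S_{2j}$ is the same as a collection of maps $(\sigma V^j)_\mu \to V_\mu$ for $\mu \in S_{2j+2}$. The relation \eqref{eq:mesh} for $\lambda \in S_{2j+1}$ says exactly that these maps extend, necessarily uniquely, to a morphism $\sigma^2 V^j \to V^{j+1}$. Thus $\Mcal$ is the category of tuples $(V^0, \dots, V^5)$ with $V^j \in \Acal_{2j}$, equipped with morphisms $\sigma^2V^j \to V^{j+1}$.

By Lemmas~\ref{lem:bricks} and \ref{lem:reflect}, each $F_j = \sigma^{2j}F$ is a thick embedding. Send a chain $M_1 \to \dots \to M_6$ to the tuple $V^j = F_j M_{j+1}$, with the morphisms
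\[
\sigma^2 V^j = F_{j+1}M_{j+1} \to F_{j+1}M_{j+2} = V^{j+1}.
\]
This functor is exact and fully faithful because the $F_j$ are. Its essential image consists of the $V$ such that each $V^j$ is in the essential image of $F_j$, and this condition is closed under extensions.
\end{proof}

\section{Analysis of Unramified Galois Deformation Rings}\label{sec:galois}

We keep the notation of \S\ref{sec:graded}, and regard the $\alpha_i$ as elements of $\overline{\QQ}_p$. They are $p$-adic units.

\begin{defn}\label{defn:good}
Let $\Sigma$ be the set of products of at most $13$ of the numbers $\alpha_i^{\pm 1}$, including the empty product. A prime $p \nmid q$ is \emph{good} for $X$ if the difference of any two distinct elements of $\Sigma$ is a unit at every prime above $p$.
\end{defn}

Since $\Sigma$ is a finite set of algebraic numbers independent of $p$, all but finitely many primes are good. As $q$ is a product of two of the $\alpha_i$, the set $\Sigma$ contains $S$ and each $\alpha_i S$. In the integral case we assume from now on that $p$ is good. The distinct $\alpha_i$ are then the roots of a monic integer polynomial with separable reduction, so they lie in an unramified extension of $\ZZ_p$. In both cases, after enlarging $k$, we have $\Sigma \subset \O^\times$, and differences of distinct elements of $\Sigma$ are units of $\O$.

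Choose a lift $\phi \in \pi_1(X)$ of the arithmetic Frobenius, so that $\pi_1(X) = \pi_1(\overline X) \rtimes \phi^{\widehat\ZZ}$. Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(\overline X)$, let $I \subset \ZZ_p[[\Pi]]$ be the augmentation ideal, and put
\[
\Lambda_m = (\ZZ_p[[\Pi]]/I^m) \otimes_{\ZZ_p} \O, \qquad H = (I/I^2) \otimes_{\ZZ_p} \O.
\]
The group $\Pi$ is the pro-$p$ completion of a surface group of genus $g$. Hence $\bigoplus_n (I^n/I^{n+1}) \otimes \O = T(H)/(\omega)$, where $\omega \in H \otimes H$ is the perfect tensor dual to the cup product (see \cite{labute}). Conjugation by $\phi$ multiplies $\omega$ by $q$. The module $H$ is the Tate module of the Jacobian with coefficients in $\O$, and $\phi$ acts semisimply on the rational Tate module \cite{tate}. As distinct eigenvalues differ by units, $H$ has a basis $(x_i)$ with $\phi(x_i) = \alpha_i x_i$. Writing $\omega = \sum x_i^* \otimes x_i$ defines a second basis, with $\phi(x_i^*) = (q/\alpha_i)x_i^*$. Grading $H$ by eigenvalues, we are in the situation of \S\ref{sec:graded}.

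\begin{lem}\label{lem:formal}
There is a $\phi$-equivariant isomorphism of augmented algebras $\Lambda_{12} \simeq T(H)/(\omega, H^{\otimes 12})$.
\end{lem}

\begin{proof}
Let $\Sigma_n$ be the set of products of exactly $n$ of the $\alpha_i$. For $0 \leq n \leq 11$ these are subsets of $\Sigma$, and they are disjoint by consideration of absolute values. The operator $\prod_{\lambda \in \Sigma_n}(\phi - \lambda)$ kills $\gr^n \Lambda_{12}$. So $\Lambda_{12}$ is killed by a product of pairwise comaximal linear polynomials in $\phi$, and is the direct sum of its eigenspaces. The sum of the eigenspaces with eigenvalue in $\Sigma_n$ lies in the $n$th step of the filtration and maps isomorphically to $\gr^n\Lambda_{12}$. Eigenvalues multiply under products, so this identifies the algebra $\Lambda_{12}$ with its associated graded.
\end{proof}

Let $\Rep(\pi_1(X))$ be the category of continuous representations on finite $\O$-modules.

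\begin{prop}\label{prop:galois}
There is a thick embedding $\Mcal[t] \to \Rep(\pi_1(X))$. Its essential image consists of the representations on which $\pi_1(\overline X)$ acts unipotently and $\prod_{\lambda \in S}(\phi - \lambda)$ is nilpotent.
\end{prop}

\begin{proof}
Let $(V,t)$ be an object of $\Mcal[t]$. Since $H$ carries degrees $S_n$ to degrees $S_{n+1}$, words of length $12$ act by zero. By Lemma~\ref{lem:formal}, $V$ is a $\Lambda_{12}$-module, and hence a continuous unipotent representation of $\Pi$. Let $\phi$ act on $V_\lambda$ by $\lambda(1+t)$. Then $\phi x_i \phi^{-1} = \alpha_i x_i$ on $V$. The numbers $\lambda$ are $p$-adic units, so the action of $\phi$ extends continuously to $\phi^{\widehat\ZZ}$, and we obtain a continuous representation of $\pi_1(X)$. This functor is exact. It is fully faithful, because the grading and $t$ are recovered from $\phi$, and the $x_i$ from the action of $\Pi$.

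The two conditions in the statement hold on the image and are closed under extensions. It remains to see that any $V$ satisfying them lies in the essential image. The group $\pi_1(\overline X)$ acts through $\Pi$, and $V$ is a $\Lambda_m$-module for some $m \geq 12$. We have $V = \bigoplus_{\lambda \in S} V_\lambda$, with $\phi - \lambda$ nilpotent on $V_\lambda$. Put $V_\lambda = 0$ for $\lambda \notin S$.

The finitely generated $\O$-module $\Lambda_m$ is the direct sum of a $\phi$-stable part on which $\phi - \alpha_i$ is nilpotent modulo $\m_\O$ and one on which it is invertible. Lift $x_i \in \Lambda_{12}$ to an element $\tilde x_i$ of the first part. Then a power of $\phi - \alpha_i\lambda$ kills $\tilde x_i V_\lambda$. Since $\alpha_i\lambda \in \Sigma$, this operator is invertible on $V_\mu$ for $\mu \neq \alpha_i\lambda$. Therefore $\tilde x_i V_\lambda \subset V_{\alpha_i\lambda}$. It follows that words of length at least $12$ in the $\tilde x_i$ kill $V$. These words span the kernel of $\Lambda_m \to \Lambda_{12}$, so $V$ is a $\Lambda_{12}$-module and defines an object of $\Mcal$. Let $t$ act on $V_\lambda$ by $\lambda^{-1}\phi - 1$. It is nilpotent, and it commutes with the $x_i$ because $\phi x_i \phi^{-1} = \alpha_i x_i$.
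\end{proof}

We can now prove Theorem~\ref{main} in its precise form.

\begin{thm}
Let $X$ have genus at least $2$, and in the integral case let $p$ be good for $X$. Let $Y$ be of finite type over $\ZZ$ and let $y \in Y(k)$. After a finite extension of $k$, there is a continuous $\rho \colon \pi_1(X) \to \GL_n(k)$, unipotent on $\pi_1(\overline X)$, such that $R^\square_\rho$ is a power series ring over $\widehat{\O}_{Y,y}$.
\end{thm}

\begin{proof}
Take $s$ and $b$ from Theorem~\ref{thm:chains}. Enlarging $k$, Propositions~\ref{prop:graded} and \ref{prop:galois} give a quiver $Q$ of type $(s,b)$ and thick embeddings
\[
\Ch(\Nil(Q))[t] \to \Mcal[t] \to \Rep(\pi_1(X)).
\]
Let $T$ be the object provided by Theorem~\ref{thm:chains} for this $Q$, and let $\rho$ be its image, written in some basis. By Lemma~\ref{lem:thick}, $\Def_\rho \simeq \Def_T$. The functor of lifts of $\rho$ is smooth over $\Def_\rho$, since bases of free modules lift. It is therefore smooth over $\widehat Y_y$. So we have a formally smooth map $\widehat{\O}_{Y,y} \to R^\square_\rho$ of complete local noetherian rings with the same residue field, and the target is a power series ring over the source.
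\end{proof}

\section{Generic Regularity for Affine Curves}\label{sec:affine}

In this section we are in the rational case. For a finite quiver $Q$ and a dimension vector $\mathbf d$, let $\Pcal_{\mathbf d}$ be the affine $k$-scheme of pairs $(M,t)$, where $M$ is a representation of $Q$ on fixed spaces of dimensions $\mathbf d$ and $t$ is an endomorphism of $M$. No nilpotence is imposed. The next proof uses the method of Booher and Patrikis \cite[\S 3]{bp19} for Weil--Deligne representations: move a point along curves, first to make Frobenius (here $t$) semisimple, and then to separate its eigenvalues.

\begin{prop}\label{prop:pairs}
The smooth locus of $\Pcal_{\mathbf d}$ is dense.
\end{prop}

\begin{proof}
We may work over $\overline k$. Fix an irreducible component, and let $\Omega$ be the open set of its points that lie on no other component. Call $(M,t) \in \Omega$ \emph{maximal} if $t$ has as many distinct eigenvalues as possible. We will show that a maximal point is smooth. Write $M = \bigoplus_c M^c$ for the decomposition into generalized eigenspaces of $t$.

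Suppose $t \neq c$ on some $M^c$. At each vertex, write $M^c$ as a sum of modules $\overline k[t]/(t-c)^a$, and deform each summand to
\[
\overline k[\epsilon, t]/(f_a), \qquad f_a = \prod_{j=1}^a (t - c - j\epsilon).
\]
The maps from a summand of length $a$ to one of length $a'$ are generated over $\overline k[t]$ by $1 \mapsto 1$ if $a \geq a'$, and by $1 \mapsto (t-c)^{a'-a}$ if $a \leq a'$. These extend to $1 \mapsto 1$ and $1 \mapsto f_{a'}/f_a$. So all arrows extend, and we obtain a map from the affine line to $\Pcal_{\mathbf d}$ passing through $(M,t)$. Its general point lies in $\Omega$ and has more eigenvalues, a contradiction. Thus $t$ is semisimple at every maximal point.

Next suppose some $M^c$ has a non-scalar endomorphism $u$, extended by zero to $M$. For general $\epsilon$, the point $(M, t + \epsilon u)$ lies in $\Omega$. Either it has more eigenvalues than $t$, or it is maximal and not semisimple. Both are impossible, so $\End(M^c) = \overline k$ for all $c$.

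A deformation of $(M,t)$ over an artin local ring splits according to the residual eigenvalues of $t$. Every endomorphism of a deformation of $M^c$ is a scalar, by the argument of Proposition~\ref{prop:tight}. Representations of $Q$ and scalars both lift along surjections, so $(M,t)$ is unobstructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
We may enlarge $k$, since this replaces $R^\square_\rho$ by a finite \'etale cover. Let $\pi'$ be the kernel of $\pi_1(\overline U)$ acting on the semisimplification of $\rho$. It is normal in $\pi_1(U)$, and by Clifford's theorem and the hypothesis, $\Gamma = \pi_1(\overline U)/\pi'$ is finite. Fix a lift $\phi$ of the arithmetic Frobenius. The subgroup $\pi' \rtimes \phi^{\widehat\ZZ}$ corresponds to a geometrically connected finite \'etale cover $U' \to U$. Since $U'$ is affine and $p \nmid q$, the maximal pro-$p$ quotient $\Pi'$ of $\pi'$ is free of finite rank. Put $H' = (\Pi')^{\mathrm{ab}} \otimes_{\ZZ_p} k$.

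Let $G$ be the quotient of $\pi_1(\overline U)$ by $\ker(\pi' \to \Pi')$, let $J = \ker(\ZZ_p[[G]] \to \ZZ_p[\Gamma])$, and let $\Lambda = \varprojlim\, (\ZZ_p[[G]]/J^m) \otimes k$. We write $J^m$ also for the induced filtration of $\Lambda$. Then $\gr \Lambda = T(H') \rtimes \Gamma$.

\begin{lem}
The automorphism $\phi$ acts semisimply on each $\Lambda/J^m$.
\end{lem}

\begin{proof}
This is a variant of results in \cite{litt} and \cite{bl19}. The space $H'$ is an extension of the rational Tate module of the Jacobian of the compactification of $U'$ by the span of the classes of inertia generators at the punctures. Choose $r \geq 1$ such that $\phi^r$ acts trivially on $\Gamma$ and the punctures are rational over $\FF_{q^r}$, and enlarge $k$ to contain the eigenvalues of $\phi^r$ on $H'$. On the Tate module $\phi^r$ is semisimple with eigenvalues of absolute value $q^{r/2}$, and on the inertia classes it acts by $q^r$. Its eigenvalues on $\gr^n\Lambda$ have absolute value at least $q^{rn/2}$. So the eigenvalue $1$ occurs only in $\gr^0$, and eigenvalues of absolute value $q^{r/2}$ occur only in $\gr^1$. The corresponding eigenvectors therefore lift uniquely to eigenvectors in $\Lambda$.

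Let $\gamma \in \Pi'$ generate the image of an inertia group, and put $z = \log\gamma$. The decomposition group contains an element $h\phi^r$ with $h \in \pi'$, so that $h\,\phi^r(z)\,h^{-1} = q^r z$. Since $\phi^r - 1$ is invertible on $\gr^n\Lambda$ for $n \geq 1$, successive approximation gives $u \in 1 + J$ with $\phi^r(u) = uh$. Then $uzu^{-1}$ is an eigenvector of $\phi^r$, congruent to $z$ modulo $J^2$. We have now found eigenvectors of $\phi^r$ that generate each algebra $\Lambda/J^m$. Hence $\phi^r$ is semisimple, and so is $\phi$.
\end{proof}

The fixed subalgebra of $\phi^r$ is a $\phi$-stable copy of $k[\Gamma]$ in $\Lambda$. Through it $\Gamma \rtimes \phi^\ZZ$ acts on $\Lambda$, semisimply on each $\Lambda/J^m$. So $H' \subset J/J^2$ lifts equivariantly to $J$, and $\Lambda$ is $\phi$-equivariantly isomorphic to the completion of $T(H') \rtimes \Gamma$.

Let $\Ccal$ be the category of continuous representations of $\pi_1(U)$ that are unipotent on $\pi'$. An object of $\Ccal$ is thus a representation $V$ of $\Gamma \rtimes \phi^\ZZ$, on which the eigenvalues of $\phi$ are $p$-adic units, with an equivariant nilpotent action $H' \otimes V \to V$. Write the Jordan decomposition of $\phi$ on $V$ as $\phi_s(1+t)$. Since $\phi$ is semisimple on $H'$ and on $k[\Gamma]$, the operator $t$ commutes with both. Therefore $\Ccal \simeq \Ccal_0[t]$, where $\Ccal_0$ consists of the objects on which $\phi$ is semisimple. Objects of $\Ccal_0$ are semisimple as representations of $\Gamma \rtimes \phi^\ZZ$.

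Enlarge $k$ so that the distinct irreducible constituents $V_1, \dots, V_s$ of $\rho$ are absolutely irreducible. Let $Q$ be the quiver whose arrows from $i$ to $j$ form a basis of $\Hom_{\Gamma \rtimes \phi^\ZZ}(H' \otimes V_i, V_j)$. Then $M \mapsto \bigoplus V_i \otimes M_i$ identifies $\Nil(Q)[t]$ with the category of representations of $\pi_1(U)$ all of whose constituents are among the $V_i$. This is a thick embedding. By Lemma~\ref{lem:thick}, $R^\square_\rho$ and a completed local ring of some $\Pcal_{\mathbf d}$ are smooth over the same deformation functor, so both are power series rings over its hull.

By Proposition~\ref{prop:pairs} and excellence, the completed local rings of $\Pcal_{\mathbf d}$ have dense regular locus. For complete local noetherian rings this property is unaffected by adjoining or removing power series variables, because $B \to B[[z]]$ is faithfully flat with regular fibers. The theorem follows.
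\end{proof}

\end{document}
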